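\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Sharp Weighted\\
Cohen--Dahmen--Daubechies--DeVore Inequality
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 26D10; Secondary 46E35, 42B25.\endgraf
{\it Key words and phrases.} Cohen--Dahmen--Daubechies--DeVore inequality,
Muckenhoupt weight, Sobolev--Poincar\'e inequality, truncation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

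\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
We give a short proof of the weighted Cohen--Dahmen--Daubechies--DeVore
inequality of Y.~Li, D.~Yang, W.~Yuan, Y.~Zhang, and Y.~Zhao, for all
parameters and with their bounds in terms of the weight. Both of their
arguments with good and bad cubes are replaced by one construction, which
does not involve the weight or the exponent $p$: the cubes, from the largest
to the smallest, select portions of the regions under their distribution
functions, and nested cubes receive disjoint portions. The Sobolev--Poincar\'e
inequality turns these portions into shares of the gradient. In dimensions
$n\ge2$, the same proof lowers the power of the $A_p$-weight constant from
$\frac{p}{p-1}$ to $1$ on an interval of parameters. We also show that the
resulting powers are optimal for each dimension and each parameter.}
\end{minipage}
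\end{center}

\tableofcontents

\section{Introduction}

All function spaces in this article are defined on $\mathbb R^n$, $n\ge1$,
unless another domain is displayed.

The spaces $W^{1,1}$ and ${\rm BV}$ cannot be described exactly by the size of
wavelet coefficients. Cohen, DeVore, Petrushev, and Xu \cite{cdpx} found a
substitute in the form of a weak $\ell^1$ estimate. Cohen, Dahmen, Daubechies,
and DeVore \cite{cddd} extended it to a one-parameter family of estimates,
which they derived from an inequality for the quantities
$$
\omega_Q(f):=|Q|^{-1-\frac1n}\int_Q\int_Q|f(x)-f(y)|\,dx\,dy,
$$
where $Q$ is a cube and $f\in L^1_{\rm loc}$. For a dyadic grid $\mathcal D$,
$\lambda\in(0,\infty)$, and $b\in\mathbb R$, write
$\mathcal D_{\lambda,b}[f]:=\{Q\in\mathcal D:\omega_Q(f)>\lambda|Q|^b\}$.
Their result \cite[Theorems 3.1 and 4.1]{cddd}, called the CDDD
\emph{inequality} below, reads as follows.

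\begin{thm}\label{A}
Let $\mathcal D$ be the standard dyadic grid and
$\beta\in(-\infty,1-\frac1n)\cup(1,\infty)$. Then, with $C$ depending only
on $n$ and $\beta$, every $f\in W^{1,1}$ satisfies
$$
\sup_{\lambda\in(0,\infty)}\lambda\sum_{Q\in\mathcal D_{\lambda,\beta}[f]}
|Q|^\beta\le C\left\|\,|\nabla f|\,\right\|_{L^1}.
$$
\end{thm}

Li, Yang, Yuan, Zhang, and Zhao \cite[Theorem 1.1]{lyyzz} extended
Theorem \ref{A} to Muckenhoupt weights (see Definition \ref{df} for the
notation). They applied the extension to real interpolation, to
Gagliardo--Nirenberg inequalities, and to the formula of Brezis, Seeger,
Van Schaftingen, and Yung \cite{bsvy}. A higher-order version appears in
\cite{hlyyz}; for analogues on metric measure spaces, see \cite{hyyz} and
the work of Dai et al.\ described there. Put
$\Omega_{1,n}:=(-\infty,1-\frac1n)\cup(1,\infty)$ and
$\Omega_{p,n}:=\mathbb R\setminus\{\frac1p\}$ for $p\in(1,\infty)$.
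We prove the theorem of Li et al.\ in the following stronger form.

\begin{theorem}\label{main}
Let $p\in[1,\infty)$ and $\beta\in\Omega_{p,n}$. There is a constant $C$,
depending only on $n$, $p$, and $\beta$, such that the following hold for
every dyadic grid $\mathcal D$.
\begin{enumerate}
\item[{\rm(i)}] For any $\upsilon\in A_1$ and $f\in\dot W^{1,p}_\upsilon$,
\begin{align}\label{e1}
\sup_{\lambda\in(0,\infty)}\lambda^p
\sum_{Q\in\mathcal D_{\lambda,\beta+1-\frac1p}[f]}|Q|^{\beta p-1}\upsilon(Q)
\le C[\upsilon]_{A_1}\left\|\,|\nabla f|\,\right\|_{L^p_\upsilon}^p.
\end{align}
\item[{\rm(ii)}] For any $\upsilon\in A_p$ and $f\in\dot W^{1,p}_\upsilon$,
\begin{align}\label{e2}
\sup_{\lambda\in(0,\infty)}\lambda^p
\sum_{Q\in\mathcal D_{\lambda,\beta+1-\frac1p}[f]}|Q|^{\beta p-1}\upsilon(Q)
\le C[\upsilon]_{A_p}^{\kappa_{p,\beta}}
\left\|\,|\nabla f|\,\right\|_{L^p_\upsilon}^p,
\end{align}
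where
$$
\kappa_{p,\beta}:=\begin{cases}
\displaystyle\frac p{p-1}&\text{if }p\in(1,\infty)\text{ and }
\displaystyle\beta\in\left[\frac1p-\frac1n,\frac1p\right),\\
1&\text{otherwise}.
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] In \cite[Theorem 1.1]{lyyzz}, the exponent $\frac p{p-1}$ occurs
on the interval $[\frac1p-1,\frac1p)$ instead of
$[\frac1p-\frac1n,\frac1p)$; the statements are otherwise the same. Since
$[\upsilon]_{A_p}\ge1$, Theorem \ref{main} contains that theorem, and hence
Theorem \ref{A}. It improves the bound when $n\ge2$, $p>1$, and
$\beta\in[\frac1p-1,\frac1p-\frac1n)$.
\item[(ii)] The exponents in \eqref{e1} and \eqref{e2} are optimal for each
fixed $n$, $p$, and $\beta$ (see Proposition \ref{sharp}). The examples in
\cite{lyyzz} are one-dimensional and, for $\beta\in(\frac1p-1,\frac1p)$,
concern bounds that are uniform in $\beta$.
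\end{enumerate}
\end{remark}

The difficulty lies in the range $\beta<\frac1p-\frac1n$. For $p=1$ and
$n\ge2$, the proofs in \cite{cddd} and \cite{lyyzz} divide the cubes into good
and bad ones and dominate the bad cubes by the good ones. They then reduce to
sets by the coarea formula, sort the good cubes by density, and apply the
isoperimetric inequality on the maximal cubes of each class. A second good
cube argument is used in \cite{lyyzz} for $\beta<\frac1p-1$.

Our approach is to divide the gradient among the cubes. By the Poincar\'e
inequality, each cube in the sum carries enough of $|\nabla f|$ to account for
its own term, but nested cubes may count the same mass many times. Now
$\fint_Q\fint_Q|f(x)-f(y)|\,dx\,dy$ is twice the area of a plane region $R_Q$
determined by the distribution function of $f$ on $Q$. The condition
$\beta<\frac1p-\frac1n$ says exactly that the lower bound available for this
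area decreases geometrically as $Q$ grows. Thus $Q$ can claim a fixed fraction
of that amount inside $R_Q$ while avoiding everything claimed by its
ancestors. Truncating $f$ along the claimed sets gives the required division
of $|\nabla f|$ (see Proposition \ref{key}), and the weight then enters through
H\"older's inequality alone. No classification of cubes, coarea formula, or
smooth approximation is needed.

Several ingredients come from earlier work. Slicing by levels and exploiting
the isoperimetric gain at small densities are ideas of \cite{cddd}; our
variable $s$ is a continuous form of the density parameter there. The
truncation method is due to Maz'ya (see \cite{haj}). Choosing disjoint sets of
prescribed measure one after another is the device by which Carleson families
are shown to be sparse \cite[Lemma 6.3]{ln}; see \cite{rey} for a form with
functions in place of sets, and \cite[Section 2.1]{yyz} for disjoint sets
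attached to cubes in a related weak-type problem. What we add is to make this
choice in the plane of densities and levels, starting from the largest cube.
The two easy ranges of $\beta$ are treated as in \cite{lyyzz}.

Section \ref{s2} contains the whole proof of Theorem \ref{main}.
Section \ref{s3}, which is not needed for that proof, shows that the exponents
are optimal.

Finally, we fix some notation. Cubes are half-open with edges parallel to the
axes, and $l(Q)$ is the edge length of $Q$. We write $|E|$ for the Lebesgue
measure of $E$ in the relevant dimension, ${\bf1}_E$ for its indicator,
$\upsilon(E):=\int_E\upsilon$, and $u_Q:=\fint_Qu:=|Q|^{-1}\int_Qu$.
The exponent conjugate to $q\in[1,\infty]$ is $q'$, and
$Mg(x):=\sup_{Q\ni x}\fint_Q|g|$ is the Hardy--Littlewood maximal function.
The symbol $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $n$, $p$,
and $\beta$.

\section{Proof of Theorem \ref{main} (Weighted CDDD Inequality)}\label{s2}

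We begin with the definitions and the classical facts to be used.

\begin{definition}\label{df}
\begin{enumerate}
\item[(i)] A \emph{dyadic grid} is a countable family of cubes with edge
lengths in $\{2^k\}_{k\in\mathbb Z}$ such that any two of them are nested or
disjoint and those of each edge length cover $\mathbb R^n$.
\item[(ii)] A nonnegative $\upsilon\in L^1_{\rm loc}$ belongs to $A_p$,
$p\in[1,\infty)$, if
$$
[\upsilon]_{A_p}:=\sup_Q\upsilon_Q
\left(\fint_Q\upsilon^{-\frac1{p-1}}\right)^{p-1}<\infty,
$$
where the last factor means $\|\upsilon^{-1}\|_{L^\infty(Q)}$ when $p=1$.
\item[(iii)] The space $\dot W^{1,p}_\upsilon$ consists of all
$f\in W^{1,1}_{\rm loc}$ with
$\|\,|\nabla f|\,\|_{L^p_\upsilon}^p:=\int_{\mathbb R^n}|\nabla f|^p\upsilon<\infty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{facts}
Let $Q$ be a cube and $p\in[1,\infty)$.
\begin{enumerate}
\item[{\rm(i)}] There is a constant $S_n$, depending only on $n$, such that
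$\|u-u_Q\|_{L^{n'}(Q)}\le S_n\int_Q|\nabla u|$ for any $u\in W^{1,1}(Q)$.
\item[{\rm(ii)}] If $f\in W^{1,1}(Q)$ is real-valued and $T\subset\mathbb R$
is a bounded Borel set, then $u(x):=|T\cap(-\infty,f(x))|$ belongs to
$W^{1,1}(Q)$ and $\nabla u={\bf1}_T(f)\nabla f$ almost everywhere.
\item[{\rm(iii)}] If $\upsilon\in A_p$ and $h\ge0$ is measurable, then
$(\fint_Qh)^p\upsilon(Q)\le[\upsilon]_{A_p}\int_Qh^p\upsilon$. Moreover,
$1\le[\upsilon]_{A_p}\le[\upsilon]_{A_1}$.
\item[{\rm(iv)}] If $p>1$, $\upsilon\in A_p$, and $g\in L^p_\upsilon$, then,
with $C$ depending only on $n$ and $p$,
$$
\int_{\mathbb R^n}(Mg)^p\upsilon\le C\min\left\{[\upsilon]_{A_p}^{p'},
[\upsilon]_{A_1}\right\}\int_{\mathbb R^n}|g|^p\upsilon.
$$
\end{enumerate}
\end{lemma}

Here (i) is the Sobolev--Poincar\'e inequality \cite[Remark 3.50]{afp}, with
$n'=\infty$ for $n=1$. Part (ii) is the chain rule: for $T=(a,b]$ one has
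$u=(f-a)_+-(f-b)_+$ and \cite[Lemma 7.6]{gt} applies, and the general case
follows by dominated convergence and the $\pi$--$\lambda$ theorem. Part (iii)
is H\"older's inequality. In (iv), the first bound is Buckley's theorem
\cite{buckley}, and the second follows from the Fefferman--Stein inequality
$\int(Mg)^p\upsilon\le C\int|g|^pM\upsilon$ of \cite{fs}.

Given $p$, $\beta$, and $\lambda$, we set from now on
$$
\gamma:=n\left(\beta-\frac1p\right)\quad\text{and}\quad
r_Q:=\lambda\, l(Q)^\gamma.
$$
Then $\lambda^p|Q|^{\beta p-1}=r_Q^p$, and $Q\in\mathcal D$ belongs to
$\mathcal D_{\lambda,\beta+1-\frac1p}[f]$ if and only if
\begin{align}\label{large}
\fint_Q\fint_Q|f(x)-f(y)|\,dx\,dy>l(Q)\,r_Q.
\end{align}
The condition $\beta\in\Omega_{p,n}$ means that $\gamma\ne0$ and that
$\gamma\in[-1,0)$ is allowed only if $p>1$. The range $\gamma<-1$ is settled
by the next proposition, in which no weight appears.

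\begin{proposition}\label{key}
Let $\gamma<-1$, let $f\in W^{1,1}_{\rm loc}$ be real-valued, and let
$\mathcal F\subset\mathcal D$ be a finite family of cubes satisfying
\eqref{large}. Then there are measurable functions $\psi_Q\ge0$,
$Q\in\mathcal F$, such that $\sum_{Q\in\mathcal F}\psi_Q\le1$ and, for any
$Q\in\mathcal F$,
\begin{align}\label{share}
r_Q\le\frac{4nS_n}{1-2^{1+\gamma}}\fint_Q\psi_Q|\nabla f|.
\end{align}
\end{proposition}

Its proof uses one truncation estimate. For $t\in\mathbb R$, let
$\theta_Q(t):=|\{x\in Q:f(x)>t\}|/|Q|$.

\begin{lemma}\label{trunc}
Let $f\in W^{1,1}(Q)$ be real-valued, $s\in(0,1)$, and $T\subset\mathbb R$ a
Borel set on which $s<\theta_Q<1-s$. Then
$$
|T|\le2S_n\,l(Q)\,s^{\frac1n-1}\fint_Q{\bf1}_T(f)|\nabla f|.
$$
\end{lemma}

\begin{proof}
We may assume that $T\ne\emptyset$. It is bounded, because $\theta_Q$ tends to
$1$ at $-\infty$ and to $0$ at $+\infty$. By the continuity of measure, each
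of the sets $Q\cap\{f\le\inf T\}$ and $Q\cap\{f\ge\sup T\}$ has measure at
least $s|Q|$. The function $u$ of Lemma \ref{facts}(ii) equals $0$ on the
first set and $|T|$ on the second, so $|u-u_Q|\ge|T|/2$ on one of them. Hence
Lemma \ref{facts}(i) gives
$$
\frac{|T|}2(s|Q|)^{1-\frac1n}\le\|u-u_Q\|_{L^{n'}(Q)}
\le S_n\int_Q{\bf1}_T(f)|\nabla f|,
$$
which is the assertion of Lemma \ref{trunc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $Q\in\mathcal F$, consider the Borel set
$$
R_Q:=\left\{(s,t)\in(0,1)\times\mathbb R:
s<\theta_Q(t)[1-\theta_Q(t)]\right\}.
$$
Since $|f(x)-f(y)|=\int_{\mathbb R}|{\bf1}_{\{f>t\}}(x)-{\bf1}_{\{f>t\}}(y)|\,dt$,
the left-hand side of \eqref{large} equals
$2\int_{\mathbb R}\theta_Q(1-\theta_Q)\,dt=2|R_Q|$. Put
$a_Q:=\frac12(1-2^{1+\gamma})\,l(Q)\,r_Q$. As $Q$ has one ancestor of each
larger size and $1+\gamma<0$,
$$
\sum_{P\in\mathcal F,\,P\supseteq Q}a_P
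\le a_Q\sum_{j=0}^\infty2^{j(1+\gamma)}=\frac12\,l(Q)\,r_Q<|R_Q|.
$$
Therefore, going through $\mathcal F$ in order of decreasing size, we can
choose Borel sets
\begin{align}\label{choice}
E_Q\subset R_Q\setminus\bigcup_{P\in\mathcal F,\,P\supsetneq Q}E_P
\quad\text{with}\quad|E_Q|=a_Q.
\end{align}
Indeed, the set available to $Q$ has finite area greater than $a_Q$, and we
may intersect it with a suitable half-plane $\{s<\tau\}$. Define
$$
\psi_Q(x):=\frac{{\bf1}_Q(x)}n\int_0^1{\bf1}_{E_Q}(s,f(x))\,s^{\frac1n-1}\,ds.
$$
The cubes of $\mathcal F$ containing a given point $x$ are nested, so their
sets $E_Q$ are pairwise disjoint by \eqref{choice}. Thus
$\sum_{Q\in\mathcal F}\psi_Q(x)\le\frac1n\int_0^1s^{\frac1n-1}\,ds=1$.

Since $E_Q\subset R_Q$, Lemma \ref{trunc} applies to each slice
$T_s:=\{t:(s,t)\in E_Q\}$. Integrating in $s$ and using Tonelli's theorem,
we obtain
$$
a_Q=\int_0^1|T_s|\,ds
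\le2S_n\,l(Q)\int_0^1s^{\frac1n-1}\fint_Q{\bf1}_{T_s}(f)|\nabla f|\,dx\,ds
=2nS_n\,l(Q)\fint_Q\psi_Q|\nabla f|.
$$
This is \eqref{share}, and Proposition \ref{key} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\omega_Q(f)\le\omega_Q(\operatorname{Re}f)+\omega_Q(\operatorname{Im}f)$,
we may assume that $f$ is real-valued. It is enough to estimate
$$
\Sigma:=\sum_{Q\in\mathcal F}r_Q^p\,\upsilon(Q)
$$
uniformly in $\lambda$ and in the finite family $\mathcal F\subset\mathcal D$
of cubes satisfying \eqref{large}. When $\kappa_{p,\beta}=1$, \eqref{e1}
follows from \eqref{e2} because $[\upsilon]_{A_p}\le[\upsilon]_{A_1}$.

\emph{Case 1: $\gamma<-1$.} By Proposition \ref{key}, Lemma \ref{facts}(iii),
and $\sum_Q\psi_Q^p\le\sum_Q\psi_Q\le1$,
$$
\Sigma\lesssim\sum_{Q\in\mathcal F}\left(\fint_Q\psi_Q|\nabla f|\right)^p\upsilon(Q)
\le[\upsilon]_{A_p}\sum_{Q\in\mathcal F}\int_Q\psi_Q^p|\nabla f|^p\upsilon
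\le[\upsilon]_{A_p}\left\|\,|\nabla f|\,\right\|_{L^p_\upsilon}^p.
$$

For the remaining cases, note that \eqref{large}, H\"older's inequality, and
Lemma \ref{facts}(i) give $r_Q\le2S_n\fint_Q|\nabla f|$ for $Q\in\mathcal F$.
Also, summing a geometric series over the cubes containing a point, we have
\begin{align}\label{geom}
\sum_{Q\in\mathcal F}r_Q^p{\bf1}_Q
\le\frac1{1-2^{-|\gamma|p}}\max_{Q\in\mathcal F}r_Q^p{\bf1}_Q.
\end{align}

\emph{Case 2: $\gamma>0$.} At each point, the maximum in \eqref{geom} is
attained in the family $\mathcal F^*$ of maximal cubes of $\mathcal F$. These
are pairwise disjoint, so Lemma \ref{facts}(iii) yields
$$
\Sigma\lesssim\sum_{Q\in\mathcal F^*}r_Q^p\,\upsilon(Q)
\lesssim\sum_{Q\in\mathcal F^*}\left(\fint_Q|\nabla f|\right)^p\upsilon(Q)
\le[\upsilon]_{A_p}\left\|\,|\nabla f|\,\right\|_{L^p_\upsilon}^p.
$$

\emph{Case 3: $\gamma\in[-1,0)$.} Here $p>1$ and $\kappa_{p,\beta}=p'$. By
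\eqref{geom}, $\Sigma\lesssim\int_{\mathbb R^n}[M(|\nabla f|)]^p\upsilon$, and
Lemma \ref{facts}(iv) gives both \eqref{e1} and \eqref{e2}. The proof of
Theorem \ref{main} is complete.
\end{proof}

\section{Sharpness of the Weight Exponents}\label{s3}

In this section, $\mathcal D$ is the standard dyadic grid and $Q_0:=[0,1)^n$.

\begin{proposition}\label{sharp}
Let $n\ge1$, $p\in[1,\infty)$, and $\beta\in\Omega_{p,n}$. Neither the exponent
$1$ in \eqref{e1} nor the exponent $\kappa_{p,\beta}$ in \eqref{e2} can be
lowered.
\end{proposition}

The first step below adapts the power weight example of \cite{lyyzz}. The
second combines a Cantor function, of the kind used for counterexamples at
$p=1$ (compare \cite[Section 6]{bsvy}), with the Rubio de Francia iteration,
as in the lower bounds of Luque, P\'erez, and Rela \cite{lpr}.

\begin{proof}
Suppose that \eqref{e1} or \eqref{e2} holds with an exponent $\kappa$. Since
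weight constants are at least $1$, we may assume that $\kappa\ge0$.

\emph{Step 1: $\kappa\ge1$.} For $\varepsilon\in(0,1)$, let
$\upsilon(x):=|x_1|^{\varepsilon-1}$. Then
$[\upsilon]_{A_p}\le[\upsilon]_{A_1}\le4/\varepsilon$ and
$\upsilon(Q_0)=1/\varepsilon$. Fix a nonzero $f\in C_{\rm c}^\infty((\frac12,1)^n)$
and take $\lambda:=\omega_{Q_0}(f)/2$. As $\upsilon\le2$ on the support of
$f$, the term $Q=Q_0$ alone gives $\varepsilon^{-1}\lesssim\varepsilon^{-\kappa}$.
Hence $\kappa\ge1$.

\emph{Step 2: $\kappa\ge p'$ in \eqref{e2} when $p>1$ and $\gamma\in[-1,0)$.}
Let $d:=1+\gamma\in[0,1)$, fix an integer $L\ge2/(1-d)$, and put
$m_k:=2^{\lfloor dLk\rfloor}$. Then $m_{k+1}/m_k$ is an integer not exceeding
$2^{dL+1}\le2^{L-1}$. Starting from $\mathcal I_0:=\{[0,1)\}$, form
$\mathcal I_{k+1}$ by choosing $m_{k+1}/m_k$ dyadic intervals of length
$2^{-L(k+1)}$ in the middle half of each $I\in\mathcal I_k$. Thus
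$\mathcal I_k$ has $m_k$ members.

Given an integer $N\ge1$, let $F$ be the distribution function of the
normalized Lebesgue measure on $\bigcup_{I\in\mathcal I_N}I$. If
$I\in\mathcal I_k$ and $k<N$, then $F$ is constant on the first and on the last
quarter of $I$, and the two values differ by $1/m_k\ge|I|^d$. Let
$f(x):=\eta(x)F(x_1)$, where $\eta\in C_{\rm c}^\infty$ is fixed and equals $1$
on $Q_0$. Let $\mathcal F$ consist of the dyadic cubes in $Q_0$ whose
projection onto the first axis belongs to $\bigcup_{k<N}\mathcal I_k$. For
$Q\in\mathcal F$, the left-hand side of \eqref{large} is at least
$\frac18l(Q)^d$, so \eqref{large} holds with $\lambda:=\frac19$. Moreover,
$G:=\sum_{Q\in\mathcal F}r_Q{\bf1}_Q$ satisfies
$$
\int_{Q_0}G=\frac19\sum_{k=0}^{N-1}m_k2^{-dLk}\ge\frac N{18},
$$
and \eqref{geom}, used with exponent $1$, gives
$G^p\lesssim\sum_{Q\in\mathcal F}r_Q^p{\bf1}_Q$.

We now construct the weight. Let $g:=|\nabla f|$ and $q:=1+\frac1N$. From
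$\|g\|_{L^1}\lesssim1$ and $\|g\|_{L^\infty}\lesssim2^{LN}$, we get
$\|g\|_{L^q}\lesssim1$. The norm $K$ of $M$ on $L^q$ satisfies
$K\lesssim q'\lesssim N$ (see \cite[Theorem 2.1.6]{graf}). The positive function
$\sigma:=\sum_{j=0}^\infty(2K)^{-j}M^jg$, where $M^j$ is the $j$-th iterate of
$M$, has the properties
$$
g\le\sigma,\qquad\|\sigma\|_{L^q}\le2\|g\|_{L^q}\lesssim1,
\qquad M\sigma\le2K\sigma.
$$
Set $\upsilon:=\sigma^{1-p}$. The first property gives
$\int g^p\upsilon\le\int g\lesssim1$. The third gives
$\upsilon\le(2K/\sigma_Q)^{p-1}$ on every cube $Q$, and hence
$[\upsilon]_{A_p}\le(2K)^{p-1}\lesssim N^{p-1}$. By H\"older's inequality, the
second property, and the assumed form of \eqref{e2},
$$
N\lesssim\int_{Q_0}G
\le\left(\int_{Q_0}G^p\upsilon\right)^{\frac1p}\sigma(Q_0)^{\frac1{p'}}
\lesssim\left[\sum_{Q\in\mathcal F}r_Q^p\,\upsilon(Q)\right]^{\frac1p}
\lesssim N^{\frac\kappa{p'}},
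$$
with constants independent of $N$. Letting $N\to\infty$, we conclude that
$\kappa\ge p'$, which proves Proposition \ref{sharp}.
\end{proof}

\end{document}
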